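\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\FS}{\mathcal{S}}
\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\HF}{\on{HF}}
\newcommand{\rot}{\on{rot}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{condition}[thm]{Condition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm2}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A derived classification of self-injective planar quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to derived equivalence the $2$-representation finite algebras obtained from a planar quiver with potential by an acyclic cut. Their derived categories are Fukaya--Seidel categories of the curve singularities $x^a+y^b$, $y(x^a+y^b)$ and $xy(x^a+y^b)$, and one congruence decides which singularities occur. Every class contains an algebra built from a rotation invariant maximal noncrossing collection.
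\end{abstract}

\maketitle

\section*{Introduction}

A finite-dimensional algebra is \emph{$2$-representation finite} if it has global dimension at most $2$ and a cluster tilting module. Such algebras are the two-dimensional counterparts of path algebras of Dynkin quivers. Herschend and Iyama \cite{HI11} proved that they are exactly the algebras obtained from a self-injective quiver with potential (QP) by removing a cut. They found three families of self-injective \emph{planar} QPs, namely polygons, triangles and squares, and asked whether there are others up to mutation.

Pasquali \cite{Pas20} showed that there are: each maximal noncrossing collection of $k$-element subsets of $\{1,\dots,n\}$ that is invariant under adding $k$ gives one. Pasquali, Th\"ornblad and Zimmermann \cite{PTZ18} then determined the pairs $(k,n)$ for which such a collection exists. These results produce examples, but put no bound on what else may occur. We give the complete list up to derived equivalence, for all planar QPs with an acyclic cut.

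\begin{thm2}[Theorem~\ref{thm:main}]
A triangulated category is the derived category of a planar $2$-representation finite algebra with at least two simple modules if and only if it is the Fukaya--Seidel category of a singularity of Milnor number at least $2$ in the following list, where $d=(a+b)/\on{GCD}(a,b)$:
\begin{itemize}
\item $x^a+y^b$ or $xy(x^a+y^b)$, with $a$ congruent to $0$, $1$ or $-1$ modulo $d$;
\item $y(x^a+y^b)$, with $a-1$ congruent to $0$, $1$ or $-1$ modulo $d$.
\end{itemize}
Each of these categories is realised by an algebra built from a rotation invariant maximal noncrossing collection. The number of simple modules and the Calabi--Yau dimension form a complete derived invariant.
\end{thm2}

So the congruence of \cite{PTZ18} governs all these QPs, although they are not assumed to come from Postnikov diagrams or to satisfy any consistency condition. The polynomials $x^a+y^b$ account for Pasquali's algebras. The other two families contain infinitely many new classes (Corollary~\ref{cor:new}). Along the way we prove that every fractionally Calabi--Yau planar algebra comes from one of the three kinds of singularity (Theorem~\ref{thm:fcy}).

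The result has two limits. We classify derived categories, and hence cluster categories, but not mutation classes. We also require an acyclic cut, which is part of our definition of a planar algebra. This holds whenever the QP has enough cuts in the sense of \cite{HI11}; we do not know whether it is automatic.

The proof turns the vertices of the quiver into curves on a surface, and the Serre functor into a product of Dehn twists. Self-injectivity makes this product periodic, which identifies the singularity. The Nakayama permutation then becomes a symmetry of a $4$-ball, and the congruence comes from a fixed point theorem of Atiyah, Bott and Milnor.

Several ingredients are borrowed. The surface is the conjugate surface of a dimer model \cite{GK13}. For dimer models on a torus, its directed Fukaya category was related to the QP by Futaki and Ueda \cite{FU10}. Recently Casals \cite{Cas26} recovered the homological monodromy of a plabic fence from its graded QP. The categorical tools are Seidel's \cite{Sei08,Sei12}. Proposition~\ref{prop:unique} is what one expects from the uniqueness of Stein fillings of $S^3$ and the invariance results of \cite{GPS24}; we prove it directly. Our construction rests on \cite{BKM16,JKS16}, and it extends that of \cite{Pas20}.

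Section~\ref{sec:problem} contains the definitions and the precise statement, and Section~\ref{sec:setup} collects what we need about curves on surfaces. We find the singularity in Section~\ref{sec:sing} and derive the congruence in Section~\ref{sec:necessity}. The algebras are constructed in Section~\ref{sec:construction}. Sections~\ref{sec:example} and~\ref{sec:consequences} give an example and some consequences.

\section{The problem}\label{sec:problem}

We work over $\C$, with right modules, and compose paths from left to right.

\begin{defin}
A \emph{planar QP} is a finite connected quiver $Q$ embedded in $\R^2$, together with a potential $W$, such that:
\begin{itemize}
\item each bounded region of $\R^2\setminus Q$, called a \emph{face}, is bounded by an oriented cycle of length at least $2$;
\item $W$ is a linear combination of all the faces, with nonzero coefficients.
\end{itemize}
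It is \emph{self-injective} if its Jacobian algebra $\Lambda$ is finite-dimensional and self-injective.
\end{defin}

The union of $Q$ and its faces is contractible. Hence the coefficients of $W$ can be changed at will by rescaling arrows. Moreover, two gradings of the arrows that agree on all faces differ by a coboundary.

A \emph{cut} is a set $C$ of arrows containing exactly one arrow of each face. It is \emph{acyclic} if $Q_C=Q\setminus C$ has no oriented cycles. The number of cut arrows on an oriented cycle does not depend on the cut. So if every arrow lies in some cut, then every cut is acyclic. If an acyclic cut exists, the boundary of a face cannot visit a vertex twice, and $Q$ has no loops.

\begin{defin}
Let $C$ be an acyclic cut of a planar QP. Put $A=\C Q_C/(\partial_cW\mid c\in C)$, and let $P_i=e_iA$ have top $S_i$. We call $A$ a \emph{planar algebra} if it is connected, has at least two simple modules, and for each vertex $i$ the standard complex
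\begin{equation}\label{eq:res}
0\to\bigoplus_{c\colon j\to i,\ c\in C}P_j\to\bigoplus_{\alpha\colon i\to j,\ \alpha\notin C}P_j\to P_i\to S_i\to0
\end{equation}
is exact. If the QP is self-injective, we call $A$ a \emph{planar $2$-representation finite algebra}.
\end{defin}

For a self-injective QP, the complexes \eqref{eq:res} are always exact, and $A$ is $2$-representation finite with $3$-preprojective algebra $\Lambda$; see \cite[Theorem~3.11 and the proof of Proposition~3.10]{HI11}. We attach two numbers to such an algebra. The first is the number $\mu(A)$ of vertices. For the second, grade the arrows by real numbers so that every face has degree $1$, and put
\[
h(A)=1+\frac1{\mu(A)}\sum_i\deg\on{soc}(e_i\Lambda).
\]
The socles are pairwise non-isomorphic, so changing the grading by a coboundary does not change $h(A)$.

\begin{question}
What are the planar $2$-representation finite algebras, up to derived equivalence?
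\end{question}

The answer involves the following polynomials. Throughout, $n=a+b$, $\theta=a/n$ and $d=n/\on{GCD}(a,n)$.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l|c|c|c}
\text{type}&f&\text{range}&k&\mu&h\\\hline
\text{Fermat}&x^a+y^b&a,b\geq2,\ n\geq5&a&(a-1)(b-1)&ab/n\\
\text{chain}&y(x^a+y^b)&a\geq2,\ b\geq1&a-1&(a-1)(b+1)+1&a(b+1)/n\\
\text{loop}&xy(x^a+y^b)&a,b\geq1&a&(a+1)(b+1)&ab/n+1
\end{array}
\end{equation}
Here $\mu$ is the Milnor number, and $h$ is the degree of $f$ when $x$ and $y$ have weights $1-\theta$ and $\theta$. In all three rows,
\begin{equation}\label{eq:numerics}
\mu=1+\frac{h(h-1)}{\theta(1-\theta)}\qquad\text{and}\qquad h\equiv-k\theta\pmod{\Z}.
\end{equation}

\begin{condition}\label{cond}
The number $k$ is congruent to $0$, $1$ or $-1$ modulo $d$. Equivalently, $h$ is congruent to $0$, $\theta$ or $-\theta$ modulo $\Z$.
\end{condition}

Let $\FS(f)$ be the derived Fukaya--Seidel category of $f$; its definition is recalled in Section~\ref{sec:setup}. It has a purely algebraic description.

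\begin{thm}[{\cite[Theorem~1]{HS20}}]\label{thm:hs}
For $f$ in \eqref{eq:table}, $\FS(f)$ is equivalent to the homotopy category of maximally graded matrix factorisations of the polynomial $f^T$ with transposed exponent matrix.
\end{thm}

In that category $[2]$ is the twist by $\deg f^T$, and the Serre functor $\Se$ is $[2]$ composed with the twist by $-\deg x-\deg y$. Transposition preserves the sum of the weights, so $\deg x+\deg y=h^{-1}\deg f^T$ up to torsion. Therefore
\begin{equation}\label{eq:cy}
\Se^m\cong[m(2-2/h)]\quad\text{on }\FS(f),\text{ for some }m>0.
\end{equation}

Two $k$-element subsets $I,J$ of $\Z/n\Z$ are \emph{noncrossing} if a chord of the $n$-gon separates $I\setminus J$ from $J\setminus I$. A \emph{maximal $(k,n)$-noncrossing collection} is an inclusion-maximal family of pairwise noncrossing $k$-element sets. It has $k(n-k)+1$ members \cite{OPS15}. The next theorem is due to \cite{PTZ18} for $a=k$, and to Chen, Galloway, Hughes and Wei in general.

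\begin{thm}[{\cite[Theorem~1.2]{CGHW25}}]\label{thm:collections}
A maximal $(k,n)$-noncrossing collection invariant under adding $a$ exists if and only if $k$ is congruent to $0$, $1$ or $-1$ modulo $n/\on{GCD}(a,n)$.
\end{thm}

Our main result is the following.

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item Let $A$ be a planar $2$-representation finite algebra. Then $D^b(A)\simeq\FS(f)$ for some $f$ in \eqref{eq:table} satisfying Condition~\ref{cond}, with $\mu=\mu(A)$ and $h=h(A)$. The Nakayama permutation has order $d$, and each of its nontrivial powers fixes at most one vertex.
\item Let $f$ in \eqref{eq:table} satisfy Condition~\ref{cond}. Then there is a maximal $(k,n)$-noncrossing collection invariant under adding $a$, and each such collection yields a planar $2$-representation finite algebra $A$ with $D^b(A)\simeq\FS(f)$.
\item Two planar $2$-representation finite algebras are derived equivalent if and only if they have the same $\mu$ and the same $h$.
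\end{enumerate}
\end{thm}

The proof is completed at the end of Section~\ref{sec:construction}.

\section{Setup and notation}\label{sec:setup}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. A \emph{curve} is a simple closed curve that is nonzero in homology, and $\tau_\zeta$ is the right-handed Dehn twist along the curve $\zeta$. Mapping classes fix $\partial\Sigma$ pointwise, unless we speak of free isotopy.

Fix a framing and a Liouville form on $\Sigma$, enlarging the boundary collars when needed. Let $\mathcal F$ be the Fukaya category of exact graded curves, each with its nontrivial spin structure, and let $D\mathcal F$ be its derived category. Up to equivalence $\mathcal F$ does not depend on the Liouville form, and enlarging the surface does not change the subcategory on a given set of curves. We write $\HF^*$ for graded morphisms in $D\mathcal F$, and use the following standard facts.

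\begin{itemize}
\item[(F1)] An isotopy class of curves with winding number $0$ determines an object up to shift. A grading orients the curve, and $[1]$ reverses the orientation.
\item[(F2)] We have $\HF^*(\zeta,\zeta)\cong H^*(S^1)$. For non-isotopic curves, $\dim\HF^*(\zeta,\zeta')$ is the geometric intersection number $i(\zeta,\zeta')$.
\item[(F3)] For exact curves in general position, the $A_\infty$-operations are signed counts of immersed polygons \cite[(13b)]{Sei08}.
\item[(F4)] Let $T_\zeta Z$ be the cone of $\HF^*(\zeta,Z)\otimes\zeta\to Z$. Then $T_\zeta\zeta'\cong\tau_\zeta\zeta'$ for graded curves $\zeta,\zeta'$ \cite[Corollary~17.17]{Sei08}.
\item[(F5)] Poincar\'e duality lifts to a quasi-isomorphism of bimodules $\mathcal F\simeq\mathcal F^\vee[-1]$; see \cite[(12j)]{Sei08} and \cite{Gan23}.
\end{itemize}

Curves that are isomorphic up to shift are isotopic. Otherwise (F2) gives $i(\zeta,\zeta')=2$, and so $i(\tau_\zeta\zeta',\zeta')=4$. But by (F4), $\tau_\zeta\zeta'$ is isomorphic to a shift of $\zeta'$, which contradicts (F2).

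Let $\gamma=(\gamma_1,\dots,\gamma_\mu)$ be a sequence of graded curves. Its \emph{directed subcategory} $\mathcal A\subseteq\mathcal F$ keeps the identities and the morphisms from $\gamma_i$ to $\gamma_j$ for $i<j$. Write $D(\gamma)$ for the derived category of $\mathcal A$, in which $\gamma$ is a full exceptional sequence. Whenever $\gamma$ is a basis of $H_1(\Sigma;\Z)$, we use the unique framing in which all $\gamma_i$ have winding number $0$. By definition, $\FS(f)=D(\gamma)$ for a distinguished basis $\gamma$ of vanishing cycles in the Milnor fibre of $f$. The product $\tau_{\gamma_1}\cdots\tau_{\gamma_\mu}$ is then the monodromy of the Milnor open book.

The functor $\iota\colon D(\gamma)\to D\mathcal F$ has a right adjoint $r$, because finite-dimensional $\mathcal A$-modules are perfect. Put $\Phi=T_{\gamma_1}\cdots T_{\gamma_\mu}$. The counit and unit fit into triangles \cite{Sei08,Sei12}
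\begin{equation}\label{eq:triangles}
\iota rZ\to Z\to\Phi Z\qquad\text{and}\qquad X\to r\iota X\to\Se X[-1].
\end{equation}
The first is obtained by computing $\iota rZ$ with the bar complex of $\mathcal A$. For the second, (F5) gives a bimodule map $\mathcal F|_{\mathcal A}\to\mathcal A^\vee[-1]$. Its restriction to $\mathcal A$ vanishes, since the Hochschild homology of a directed category lies in degree $0$. The induced map $\mathcal F|_{\mathcal A}/\mathcal A\to\mathcal A^\vee[-1]$ is a quasi-isomorphism by Poincar\'e duality.

\begin{lemma}\label{lem:formal}\
\begin{enumerate}
\item We have $\iota\Se X\cong\Phi\iota X$ and $\Se rZ\cong r\Phi Z$.
\item Let $(E_1,\dots,E_l)$ be an exceptional sequence in $D(\gamma)$. Let $\mathcal B$ be the subcategory it generates, and $p$ the right adjoint of the inclusion of $\mathcal B$. Then $\mathcal B$ is equivalent to the derived directed category of $(\iota E_1,\dots,\iota E_l)$, and the cone of $\iota prZ\to Z$ is $T_{\iota E_1}\cdots T_{\iota E_l}Z$.
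\item If $(E_1,\dots,E_\mu)$ is obtained from $\gamma$ by mutations and shifts, then the $\iota E_s$ are graded curves, obtained from $\gamma$ by Hurwitz moves. In particular the product of their Dehn twists is $\tau_{\gamma_1}\cdots\tau_{\gamma_\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The composite $\iota X\to\iota r\iota X\to\iota X$ is the identity. So the cone of the second map is the shifted cone of the first, which by \eqref{eq:triangles} says $\Phi\iota X\cong\iota\Se X$. The composite $rZ\to r\iota rZ\to rZ$ gives the other half of (1).

If $\Hom^*(Y,X)=0$, then the second triangle and Serre duality show that $\iota\colon\Hom^*(X,Y)\to\HF^*(\iota X,\iota Y)$ is bijective. So $\iota$ identifies the directed categories of $(E_s)$ and $(\iota E_s)$, and the first triangle for this directed category gives (2). For the same reason, $\iota$ sends the left mutation of $F$ through $E$ to $T_{\iota E}\iota F$, up to shift. With (F4) this gives (3).
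\end{proof}

\begin{defin}
An open book $(\Sigma,\varphi)$ is a \emph{basket} if $\varphi=\tau_{\beta_1}\cdots\tau_{\beta_\mu}$ with $\mu=b_1(\Sigma)$, and there are disjoint proper arcs $\delta_1,\dots,\delta_\mu$ such that $\delta_j$ crosses $\beta_j$ once and misses the other $\beta_i$.
\end{defin}

The Milnor open book of a plane curve singularity is a basket, since its link is the closure of a positive braid \cite{Rud01}. Explicitly, the page has one band for each crossing of the braid. In each column one fixes a first band. Each further band gives an arc $\delta_j$, its cocore, and a curve $\beta_j$ running through it and through the first band.

\begin{prop}\label{prop:unique}
Let $(\Sigma,\varphi)$ be a basket with curves $\beta=(\beta_1,\dots,\beta_\mu)$. Let $\gamma$ be a sequence of curves forming a basis of $H_1(\Sigma;\Z)$, with $\tau_{\gamma_1}\cdots\tau_{\gamma_\mu}=\varphi$. Then $D(\gamma)\simeq D(\beta)$.
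\end{prop}

\begin{proof}
For each $j$, attach a band to $\Sigma$ that closes $\delta_j$ to a curve $\hat\delta_j$. Across this band plumb an annulus, whose core $\epsilon_j$ crosses $\hat\delta_j$ once and misses $\Sigma$. We work in the larger surface, with the framing in which all $\gamma_i$, $\hat\delta_j$ and $\epsilon_j$ have winding number $0$.

The twists $\tau_{\gamma_i}$ preserve winding numbers, so $\varphi\hat\delta_j=\tau_{\beta_1}\cdots\tau_{\beta_j}\hat\delta_j$ has winding number $0$. By induction on $j$, this winding number is that of $\beta_j$ up to sign. Hence the $\beta_j$ can be graded too. We write $\iota,r,\Phi$ for the functors of $\gamma$, and $\iota',r',\Phi'$ for those of $\beta$. Note that $\HF^*(\epsilon_j,-)$ vanishes on the images of $\iota$ and $\iota'$, and is one-dimensional on every $\varphi^m\hat\delta_j$.

\emph{Step 1: an exceptional sequence.} Put $Y_j=r\hat\delta_j$ and $Y'_j=r'\hat\delta_j$. The space $\Hom^*(\beta_i,Y'_j)=\HF^*(\beta_i,\hat\delta_j)$ is one-dimensional for $i=j$ and zero otherwise. So $(Y'_\mu,\dots,Y'_1)$ is, up to shifts, the full exceptional sequence dual to $\beta$.

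Apply $\HF^*(-,\hat\delta_j)$ to the triangle $\iota'Y'_j\to\hat\delta_j\to\Phi'\hat\delta_j$. The map
\[
\HF^*(\hat\delta_j,\hat\delta_j)\to\HF^*(\iota'Y_j',\hat\delta_j)=\Hom^*(Y'_j,Y'_j)=\C
\]
preserves the identity, so it is onto. Thus $\HF^*(\varphi\hat\delta_j,\hat\delta_j)$ is one-dimensional, and by (F5) so is $\HF^*(\hat\delta_j,\varphi\hat\delta_j)$.

Both $\Phi\hat\delta_j$ and $\Phi'\hat\delta_j$ are shifts of $\varphi\hat\delta_j$. The maps to them from $\hat\delta_j$ both induce isomorphisms on $\HF^*(\epsilon_j,-)$. Hence the shifts agree, and the two maps are nonzero elements of the same line. It follows that $\iota Y_j\cong\iota'Y'_j$, and
\[
\Hom^*(Y_i,Y_j)\cong\HF^*(\iota Y_i,\hat\delta_j)\cong\Hom^*(Y'_i,Y'_j).
\]
So $(Y_\mu,\dots,Y_1)$ is an exceptional sequence. Let $\mathcal B$ be the subcategory it generates. By Lemma~\ref{lem:formal}(2), applied to both sequences, $\mathcal B\simeq D(\beta)$, and the cone of $\iota prZ\to Z$ is $\Phi'Z$ for every $Z$.

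\emph{Step 2: the sequence is full.} Let $Z=\Phi\hat\delta_j$, so that $rZ\cong\Se Y_j$, and let $N$ be the cone of $prZ\to rZ$. The octahedral axiom gives a triangle $\iota N\to\Phi'Z\to\Phi Z$. Its second map is a map between shifts of one curve, and it is bijective on $\HF^*(\epsilon_j,-)$. By (F2) it is an isomorphism, so $\iota N=0$. Since $\Hom^*(\mathcal B,N)=0$, we get
\[
\Hom(N,N)\cong\Hom(rZ,N)\cong\Hom(N,r\Phi Z)^\vee\cong\HF^0(\iota N,\Phi Z)^\vee=0.
\]
Thus $N=0$ and $\Se Y_j\in\mathcal B$.

By Serre duality, the left orthogonal $\mathcal N$ of $\mathcal B$ is now also right orthogonal to it. So $D(\gamma)=\mathcal B\oplus\mathcal N$. Both $K_0(D(\gamma))$ and $K_0(\mathcal B)$ are free of rank $\mu$, so $K_0(\mathcal N)=0$. Each $\gamma_i$ is indecomposable with nonzero class, so it lies in $\mathcal B$. Hence $D(\gamma)=\mathcal B$.
\end{proof}

\begin{cor}\label{cor:muh}
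Two polynomials $f,f'$ in \eqref{eq:table} satisfy $\FS(f)\simeq\FS(f')$ if and only if they have the same $\mu$ and $h$.
\end{cor}

\begin{proof}
The category determines $\mu$ as the rank of $K_0$, and $h$ by \eqref{eq:cy}. Conversely, $\mu$ and $h$ determine $\{\theta,1-\theta\}$ by \eqref{eq:numerics}. So after possibly exchanging the variables, $f$ and $f'$ have the same weights and degree. The reduced polynomials with given weights and degree form a connected family, so the Milnor open books are isomorphic. Now apply Proposition~\ref{prop:unique}.
\end{proof}

\section{Planar algebras and curve singularities}\label{sec:sing}

This section does not use self-injectivity. Its goal is the following statement.

\begin{thm}\label{thm:fcy}
Let $A$ be a planar algebra, and suppose that some positive power of $\Se$ sends every simple module to a shift of itself. Then $D^b(A)\simeq\FS(f)$ for some $f$ in \eqref{eq:table}.
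\end{thm}

Number the vertices $1,\dots,\mu$ so that every arrow outside $C$ increases the number. By the exactness of \eqref{eq:res}, each arrow in $C$ lies on a face, so it decreases the number.

For each vertex $i$, let $\gamma_i$ be the circle running anticlockwise around $i$ through the midpoints of the incident arrows. Thicken each $\gamma_i$ to an annulus. Plumb these annuli so that each arrow $\alpha\colon i\to j$ gives one positive crossing of $\gamma_i$ with $\gamma_j$.

Now follow the arrows of a face, passing from midpoint to midpoint. This path runs forwards along all the circles it uses if the face is clockwise, and backwards along all of them otherwise. In both cases it turns left at every crossing. So it is parallel to a boundary component of the plumbing, which we cap with a disc. Let $\Sigma$ be the resulting surface.

The complement of the $\gamma_i$ consists of one polygon for each face, and of collars of $\partial\Sigma$. Each segment of a curve $\gamma_i$ has a collar on at least one side. At each crossing, two opposite quadrants belong to collars. Attaching discs to $\Sigma$ along the $\gamma_i$ gives a space homotopy equivalent to the union of $Q$ and its faces. So $\gamma=(\gamma_1,\dots,\gamma_\mu)$ is a basis of $H_1(\Sigma;\Z)$.

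The polygons are oriented coherently by the arrows. We orient $\Sigma$ so that this is the orientation in which polygons are counted in (F3), and put $\varphi=\tau_{\gamma_1}\cdots\tau_{\gamma_\mu}$.

\begin{lemma}\label{lem:koszul}
There is an equivalence $D(\gamma)\simeq D^b(A)$ sending $\gamma_i$ to $S_i$.
\end{lemma}

\begin{proof}
Since the $\gamma_i$ are independent in homology, we may choose the Liouville form so that they are exact in their given position. An immersed polygon has multiplicity $0$ on the collars. Its interior therefore crosses no segment of any $\gamma_i$, and so it is the polygon of a face.

An arrow $\alpha\colon i\to j$ gives a generator from $\gamma_i$ to $\gamma_j$ of some degree $|\alpha|$, and a generator in the other direction of degree $1-|\alpha|$. The index formula for the polygon of a face $F$ reads $\sum_{\alpha\in F}(|\alpha|-1)=-2$. So after shifting the $\gamma_i$ we may assume that $|\alpha|=1$ for $\alpha\notin C$ and $|c|=-1$ for $c\in C$.

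The directed category is then spanned by the identities, one generator of degree $1$ for each $\alpha\notin C$, and one generator $c^\vee$ of degree $2$ for each $c\in C$. Apart from the identities, the only operations are as follows: each face $\alpha_1\cdots\alpha_lc$ contributes $\pm c^\vee$ to the product of $\alpha_1,\dots,\alpha_l$. Rescaling the arrows turns these signs into the coefficients of $W$.

This is the Koszul dual of the dg algebra $\tilde A$ obtained from $\C Q_C$ by adjoining, for each $c\in C$, a generator of degree $-1$ with differential $\partial_cW$. So $D(\gamma)\simeq\on{per}\tilde A$, with the $\gamma_i$ going to the simple modules. The complex $S_i\otimes^L_{\tilde A}A$ is the projective part of \eqref{eq:res}, so it is quasi-isomorphic to $S_i$. The simple modules generate $\on{per}\tilde A$, so $\tilde A\to A$ is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:ball}
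The Lefschetz fibration over a disc with fibre $\Sigma$ and vanishing cycles $\gamma$ has total space $B^4$. In particular $(\Sigma,\varphi)$ is an open book for $S^3$.
\end{lemma}

\begin{proof}
Choose a spanning tree of $Q$, rooted at a vertex $i_0$ on the unbounded region. Some segment of $\gamma_{i_0}$ has collars on both sides. So there is a proper arc $\xi_{i_0}$ that crosses $\gamma_{i_0}$ once and meets no other $\gamma_j$. For any other vertex $i$, take an arc $\xi_i$ through the two collar quadrants at the arrow joining $i$ to its parent $j$. After a perturbation, it crosses $\gamma_i$ and $\gamma_j$ once each and meets no other curve.

These $\mu$ arcs can be chosen disjoint. Their intersection matrix with $\gamma$ is unitriangular up to signs, so they cut $\Sigma$ into a disc. They therefore give the $1$-handles of $\Sigma\times D^2$. The total space is obtained by attaching $2$-handles along the $\gamma_i$.

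Only $\gamma_{i_0}$ passes over the $1$-handle of $\xi_{i_0}$, and it does so once. So this pair cancels without affecting the other handles. Continuing away from the root cancels all handles.
\end{proof}

\begin{lemma}\label{lem:periodic}
Under the hypothesis of Theorem~\ref{thm:fcy}, $\varphi$ is freely isotopic to a map $\varphi_0$ of finite order.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:formal}(1) and~\ref{lem:koszul}, a power of $\varphi$ sends each $\gamma_i$ to a curve isomorphic to a shift of $\gamma_i$. So this power fixes the isotopy class of every $\gamma_i$.

Put the $\gamma_i$ in minimal position. For $i<j$ we have $i(\gamma_i,\gamma_j)=\dim\on{Ext}^*_A(S_i,S_j)$. Since $A$ is connected, a regular neighbourhood $\Sigma_0$ of their union is connected. The $\gamma_i$ span $H_1(\Sigma)$, so $H_1(\Sigma,\Sigma_0)=0$. Thus the complement of $\Sigma_0$ consists of discs and boundary collars, that is, the $\gamma_i$ fill $\Sigma$. A mapping class fixing a filling system has finite order up to free isotopy \cite{FM12}.
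\end{proof}

Suppose a mapping class $\psi$ has finite order up to free isotopy. Since $\chi(\Sigma)<0$, there are unique rational numbers $\rot_B(\psi)$, indexed by the boundary components $B$, such that $\psi^m=\prod_B\tau_B^{m\rot_B(\psi)}$ for some $m>0$. A finite order representative of $\psi$ turns $B$ by $\pm\rot_B(\psi)$ of a full turn. Its order equals the order of this rotation. A product of right-handed twists has $\rot_B\geq0$ for all $B$ \cite{HKM07}.

\begin{prop}\label{prop:milnor}
Under the hypothesis of Theorem~\ref{thm:fcy}, $(\Sigma,\varphi)$ is the Milnor open book of some $f$ in \eqref{eq:table}.
\end{prop}

\begin{proof}
Suppose first that $\rot_{B_0}(\varphi)=0$ for some $B_0$. Then $\varphi_0$ is the identity, and $\varphi=\prod_{B\ne B_0}\tau_B^{m_B}$ with $m_B\geq0$. The first homology of this open book vanishes by Lemma~\ref{lem:ball}. This forces $\Sigma$ to have genus $0$ and all $m_B$ to equal $1$. So $(\Sigma,\varphi)$ is a basket with disjoint curves, and $D^b(A)\simeq D^b(\C^\mu)$ by Proposition~\ref{prop:unique}. This is impossible, since $A$ is connected and $\mu\geq2$.

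Hence all $\rot_B(\varphi)$ are positive. The suspension flow of $\varphi_0$ is a circle action on the exterior of the binding, and its orbits on the boundary tori are not meridians. So it extends to a circle action on $S^3$ without fixed points, in which the binding components are orbits. Since the $\rot_B(\varphi)$ have the same sign, the binding components are all oriented with the flow or all against it.

Such an action is conjugate to $s\cdot(x,y)=(s^{w_1}x,s^{w_2}y)$ with $w_1,w_2$ positive and coprime \cite{Orl72}. A union of orbits of this action is the link of $\prod_{j=1}^g(x^{w_2}-\lambda_jy^{w_1})$, possibly multiplied by $x$, $y$ or $xy$. After an isotopy the product becomes $x^a+y^b$, with $a=gw_2$ and $b=gw_1$. The Milnor number is $b_1(\Sigma)=\mu\geq2$. So, after possibly exchanging the variables, the polynomial $f$ is in \eqref{eq:table}.

An oriented fibred link determines its open book. Thus $(\Sigma,\varphi)$ is the Milnor open book of $f$ or its mirror image. The mirror image has $\rot_B<0$, so it is excluded.
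\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fcy}]
By Proposition~\ref{prop:milnor}, $\gamma$ and a distinguished basis of $f$ factorise the monodromy of the same basket. Apply Proposition~\ref{prop:unique} to both, and use Lemma~\ref{lem:koszul}.
\end{proof}

\begin{rmk}\label{rmk:free}
In the notation of the proof, $w_1+w_2=d$, $w_2/d=\theta$ and $f(s\cdot z)=s^{dh}f(z)$. A binding component $B$ belonging to a branch of $x^a+y^b$ is a free orbit. The flow returns to a page after the fraction $1/(dh)$ of its period, so $\rot_B(\varphi)=1/(dh)$.
\end{rmk}

\section{Necessity of Condition~\ref{cond}}\label{sec:necessity}

We now prove the first part of the main theorem.

\begin{prop}\label{prop:necessity}
Theorem~\ref{thm:main}(1) holds.
\end{prop}

Let $A$ be a planar $2$-representation finite algebra, and grade $\Lambda$ by the cut. Put $\nu_2=\Se[-2]$ and $V=Q_0\times\Z$. For $v=(i,m)$, write $U_v=\nu_2^{-m}P_i$ and $v+1=(i,m+1)$. We use the following facts from \cite{Iya11,IO13}.
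\begin{itemize}
\item $\Hom(U_v,U_w[s])=0$ for odd $s$.
\item $\Hom(U_{(j,0)},U_{(i,m)})$ is the degree $m$ part of $e_i\Lambda e_j$. In particular it vanishes for $m<0$.
\item $P_i[2]\cong U_{(\sigma i,m_i)}$, where $\sigma$ is the Nakayama permutation and $m_i-1$ is the degree of $\on{soc}(e_{\sigma i}\Lambda)$.
\end{itemize}
So $[2]$ induces a permutation $\tilde\sigma$ of $V$, which lifts $\sigma$ and commutes with $v\mapsto v+1$.

Let $e$ be the order of $\sigma$, and write $\tilde\sigma^e(i,0)=(i,l_i)$. If $e_i\Lambda e_j$ is nonzero in degree $m$, then it is nonzero in degree $m+s(l_i-l_j)$ for every $s$. Hence $l_i=l_j$. By connectedness all $l_i$ have a common value $l$, and averaging over $i$ gives $l=e\,h(A)$. Thus $\Se^lP_i\cong P_i[2l-2e]$ for all $i$, and consequently $\Se^lS_i\cong S_i[2l-2e]$.

Section~\ref{sec:sing} therefore applies. It provides $\Sigma$, $\varphi$ and $f$, with $\mu=\mu(A)$. Comparing with \eqref{eq:cy} gives $h=h(A)$.

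Call $\eta\colon V\to\R$ a \emph{height function} if $\eta(v+1)=\eta(v)+1$, and $\eta(v)<\eta(w)$ whenever $v\neq w$ and $\Hom(U_v,U_w)\ne0$. Height functions form a convex set. It contains $\eta_0(i,m)=m+1-i/(\mu+1)$.

\begin{lemma}\label{lem:window}
Let $\eta$ be a height function and $t\in\R$. List the objects $U_v$ with $t\leq\eta(v)<t+1$ by increasing height. This sequence is obtained from $(S_1,\dots,S_\mu)$ by mutations and shifts, and terms of equal height are orthogonal.
\end{lemma}

\begin{proof}
Since $\Se U_v=U_{\tilde\sigma v-1}$, there is a nonzero map $U_v\to U_{\tilde\sigma v-1}$. So $\eta(\tilde\sigma v)\geq\eta(v)+1$.

Let $|\eta(v)-\eta(w)|<1$. For $s<0$ we have $\eta(\tilde\sigma^sw)<\eta(v)$, so $\Hom(U_v,U_w[2s])=0$. For $s>0$ this space is dual to $\Hom(U_{\tilde\sigma^{s-1}w},U_{v-1})$, which vanishes because $\eta(\tilde\sigma^{s-1}w)>\eta(v)-1$. Hence the sequence is exceptional, and terms of equal height are orthogonal.

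For $(\eta_0,0)$ the sequence is $(P_\mu,\dots,P_1)$, which is dual to the sequence of simple modules. Now move along the segment from $(\eta_0,0)$ to $(\eta,t)$. The sequence changes finitely often. Each change either exchanges orthogonal neighbours, or moves an extreme term to the other end and applies $\nu_2^{\pm1}$ to it. In a full exceptional sequence, both operations are compositions of mutations and shifts \cite{Bon89}.
\end{proof}

From now on we use the height function $\eta(v)=\frac1e\sum_{s=0}^{e-1}\eta_0(\tilde\sigma^sv)$, which satisfies $\eta(\tilde\sigma v)=\eta(v)+h$.

\begin{lemma}\label{lem:psi}
There are oriented curves $\lambda_i$, for $i\in Q_0$, and a mapping class $\psi$ with the following properties.
\begin{enumerate}
\item Listed by decreasing fractional part of $\eta(i,0)$, the $\lambda_i$ are Hurwitz equivalent to $\gamma$. Curves with equal fractional parts are disjoint.
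\item We have $\psi\lambda_i=\lambda_{\sigma i}$ and $\psi^e=\varphi^{eh}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:window} and~\ref{lem:formal}(3), $\iota U_v$ is a graded curve $\kappa_v$. Curves of equal height are disjoint. As oriented curves, $\kappa_{\tilde\sigma v}=\kappa_v$ by the definition of $\tilde\sigma$, and $\kappa_{v+1}=\varphi^{-1}\kappa_v$ by Lemma~\ref{lem:formal}(1).

Let $T[t,t')$ be the product of the twists $\tau_{\kappa_v}$ with $t\leq\eta(v)<t'$, with heights increasing from left to right. Then
\[
T[t,t+1)=\varphi\qquad\text{and}\qquad T[t+h,t'+h)=T[t,t').
\]
Put $\psi=T[0,h)$. Then $\psi^e=T[0,eh)=\varphi^{eh}$.

For $\eta(v)\geq0$, put $\lambda_v=T[0,\eta(v))\kappa_v$. We have
\[
\lambda_{v+1}=T[0,\eta(v))\,\varphi\,\varphi^{-1}\kappa_v=\lambda_v,\qquad
\lambda_{\tilde\sigma v}=T[0,h)\,T[0,\eta(v))\kappa_v=\psi\lambda_v.
\]
So $\lambda_v$ depends only on the vertex underlying $v$, and (2) holds. Finally, the $\lambda_v$ with $0\leq\eta(v)<1$ arise from the corresponding $\kappa_v$ by the Hurwitz moves that reverse their order. This gives (1).
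\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessity}]
By Lemma~\ref{lem:psi}, $\psi$ has a finite order representative $\psi_0$. Let $B$ be as in Remark~\ref{rmk:free}. Then $\rot_B(\psi)=h\rot_B(\varphi)=1/d$, so $\psi_0$ has order $d$. It permutes the basis $(\lambda_i)$ of $H_1(\Sigma)$ according to $\sigma$. The Lefschetz formula gives
\[
|\on{Fix}(\psi_0^j)|=1-|\on{Fix}(\sigma^j)|\qquad(0<j<d).
\]
Since $\mu\geq2$, this proves the assertions about $\sigma$.

If $\psi_0$ has no fixed point, then $\sigma$ fixes a vertex $i$. In that case $h=m_i$ is an integer, and Condition~\ref{cond} holds. Assume from now on that $\psi_0$ has a fixed point $z$. Then $z$ is the only fixed point of each nontrivial power of $\psi_0$, and $\sigma$ acts freely.

\emph{A symmetric $4$-ball.} Represent the $\lambda_i$ by geodesics of a $\psi_0$-invariant hyperbolic metric. Form $X$ from $\Sigma\times D^2$ by attaching a Lefschetz $2$-handle along each $\lambda_i$, in the fibre over the point of $\partial D^2$ with angle $2\pi\eta(i,0)$. We measure angles in the direction for which the order in Lemma~\ref{lem:psi}(1) is that of the vanishing cycles. By that lemma and Lemma~\ref{lem:ball}, $X\cong B^4$. Its boundary carries the open book $(\Sigma,\varphi)$, with binding $\partial\Sigma\times\{0\}$.

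Consider the map $\psi_0\times(\text{rotation by }2\pi h)$. It has order $d$, because $dh\in\Z$, and it permutes the attaching circles freely. So it extends to a diffeomorphism $\rho$ of $X$ of order $d$.

\emph{The action on the boundary.} The exterior $M$ of the binding is Seifert fibred over the hyperbolic orbifold $\Sigma/\varphi_0$. The regular fibre generates the centre of $\pi_1(M)$, so $\rho$ preserves the fibration up to homotopy. By \cite[Theorem~2.2]{MS86}, we may isotope the fibration so that $\rho$ preserves it. The invariant fibration extends over the solid tori around the binding, on which $\rho$ acts by rotations.

The base orbifold is a sphere with holes and with at most two cone points, of distinct orders. Being hyperbolic, it has at least three holes and cone points in total. The map induced by $\rho$ has finite order, preserves the orientation, and fixes each hole and each cone point. So it is the identity.

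Thus $\rho$ moves points along the fibres, and we may parametrise the fibres so that $\rho$ belongs to the circle action. It turns the free orbit $B$ by $\pm1/d$. Hence $\rho|_{\partial X}$ is conjugate to the linear map with rotation numbers $\pm(w_1/d,w_2/d)$. Modulo $\Z$, these are $\pm(-\theta,\theta)$. In particular $\rho$ acts freely on $\partial X$.

\emph{The fixed point.} If $jh\in\Z$ for some $0<j<d$, then $\rho^j$ fixes $\{z\}\times D^2$. This disc meets $\partial X$, which is impossible. So the action on $X$ is free away from $(z,0)$. At that point one rotation number is $h$.

Glue a linear ball to $X$ equivariantly. We obtain an action of $\Z/d\Z$ on a homology $4$-sphere with two fixed points, which is free elsewhere. For such an action the two tangent representations are isomorphic \cite[Theorem~7.27]{AB68}. Therefore $h\equiv\pm\theta\pmod\Z$.
\end{proof}

\section{Construction}\label{sec:construction}

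Let $\mathbb I$ be a maximal $(k,n)$-noncrossing collection, with $0<k<n$. Its plabic tiling \cite{OPS15} is a planar QP $Q(\mathbb I)$ with vertex set $\mathbb I$, whose potential is the sum of the clockwise faces minus the sum of the anticlockwise ones. Its boundary is a polygon through the $n$ cyclic intervals.

A \emph{profile} is a function $u\colon\Z\to\Z$ for which $u(j)-u(j-1)$ is the indicator function of some $I\in\mathbb I$. Thus $u(j+n)=u(j)+k$. We order profiles pointwise. Let $R$ be the algebra with basis $[u,v]$ for $u\leq v$, where $[u+1,v+1]=[u,v]$. The product is $[u,v][v,w]=[u,w]$, and it is zero if the two middle profiles belong to different sets.

The following is \cite[Theorem~10.3]{BKM16}, combined with the description of maps between rank one modules in \cite[\S5]{JKS16}. It is immediate for $k\in\{1,n-1\}$, where $Q(\mathbb I)$ is an oriented cycle.

\begin{thm}\label{thm:bkm}
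Possibly after reversing all arrows, the path algebra of $Q(\mathbb I)$ modulo the derivatives of the potential along interior arrows is isomorphic to $R$. An arrow $I\to J$ corresponds to $[u,v]$, where $u$ is a profile of $I$ and $v$ is the least profile of $J$ above $u$. Each face corresponds to an element $[u,u+1]$.
\end{thm}

Let $b_p$ be the profile with $b_p(j)=\min(j-p,k)$ for $p\leq j\leq p+n$. The profiles of the boundary vertices are the $b_p+c$ with $c\in\Z$, and $b_{p+n}=b_p-k$. For all profiles $u$ and $v$,
\begin{equation}\label{eq:extremal}
u\leq b_p+c\iff u(p)\leq c,\qquad b_p+c\leq v\iff v(p+k)\geq c+k.
\end{equation}
Each boundary arrow is one of the elements $x=[b_p,b_{p+1}+1]$ or $y=[b_p,b_{p-1}]$. We define three planar QPs.
\begin{itemize}
\item \emph{Fermat type.} Delete the boundary vertices of $Q(\mathbb I)$. This is the QP of \cite{Pas20}.
\item \emph{Chain type.} Outside each boundary arrow $x$, add an opposite arrow $y$, creating a face of length $2$. Now all boundary arrows are of the form $y$.
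\item \emph{Loop type.} In the QP of chain type, subdivide each boundary arrow as $y=y'y''$.
\end{itemize}
Their numbers of vertices are $(k-1)(n-k-1)$, $k(n-k)+1$ and $k(n-k)+1+n$. With $k$ as in \eqref{eq:table}, these are the values of $\mu$ listed there.

\begin{prop}\label{prop:construction}
Let $f$ be in \eqref{eq:table}, and let $\mathbb I$ be a maximal $(k,n)$-noncrossing collection invariant under adding $a$. Then the QP of the same type as $f$ is self-injective and has an acyclic cut. The resulting algebra $A$ is connected, and $h(A)=h$.
\end{prop}

\begin{proof}
Give $[u,v]$ the degree $\frac1n\sum_{j=1}^n(v(j)-u(j))$, and give $y'$ and $y''$ half the degree of $y$. Then faces have degree $1$, and arrows have degrees strictly between $0$ and $1$. So there is a function $Q_0\to\R/\Z$ that advances along each arrow by its degree. The arrows that pass a generic point of $\R/\Z$ form an acyclic cut. The quotients of path algebras below are graded and finite-dimensional, so completion does not change them.

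In each case we find an automorphism $\nu$ of the relevant poset, commuting with $u\mapsto u+1$, such that
\begin{equation}\label{eq:basis}
\Lambda\text{ has the basis }\{[u,v]\mid u\leq v\leq\nu u\},\text{ and all other }[u,v]\text{ vanish in }\Lambda.
\end{equation}
Granting this, consider the linear form that is $1$ on each $[u,\nu u]$ and $0$ on the other basis elements. It pairs $[u,v]$ with $[v,\nu u]$ and with no other basis element. So it is nondegenerate, $\Lambda$ is self-injective, and the socles are spanned by the elements $[u,\nu u]$.

For fixed $s$ and $t$, suppose that $b_p\leq b_{p+s}+t$ for all $p$. By \eqref{eq:extremal}, $[u,v]$ factors through some $[b_p,b_{p+s}+t]$ if and only if $v(p+s+k)\geq u(p)+t+k$ for some $p$. So it does not factor in this way if and only if $v\leq\nu u$, where
\begin{equation}\label{eq:nu}
(\nu u)(j)=u(j-k-s)+k+t-1.
\end{equation}
We will always have $k+s=a$. Then $\nu$ preserves the set of profiles, by the invariance of $\mathbb I$.

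\emph{Fermat type.} Here $\Lambda$ is $R$ modulo the boundary idempotents. So \eqref{eq:basis} holds with $(s,t)=(0,0)$.

\emph{Chain type.} An arrow $x$ that has become interior gives the relation identifying the new arrow $y$ with the corresponding element of $R$. So the interior relations still define $R$. The derivative along a boundary arrow $y$ is $\pm x$. Hence $\Lambda=R/(x)$, and \eqref{eq:basis} holds with $(s,t)=(1,1)$.

\emph{Loop type.} Enlarge the poset by elements $z_p+c$, where $z_p$ has $b_p$ as its only lower cover and $b_{p-1}$ as its only upper cover, and $z_{p+n}=z_p-k$. The interior relations define the algebra of the enlarged poset. The boundary relations are
\[
[z_p,b_p+1]=0\qquad\text{and}\qquad[b_{p-1}-1,z_p]=0.
\]
Define $\nu$ on profiles by \eqref{eq:nu} with $(s,t)=(0,1)$. Then $\nu b_p=b_{p-b}$, where $b=n-k$, and we put $\nu z_p=z_{p-b}$. We check \eqref{eq:basis} in four cases, with $u$ and $v$ denoting profiles.
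\begin{enumerate}
\item The element $[u,v]$ vanishes exactly when it factors through some $[b_p,b_p+1]$, that is, when $v\not\leq\nu u$.
\item The element $[u,z_p]$ vanishes exactly when $u\leq b_{p-1}-1$ or $[u,b_p]$ vanishes. These conditions say $u(p-1)<0$ and $u(p)<0$, and the second implies the first. So it survives exactly when $u(p-1)\geq0$. This is equivalent to $b_{p-1}\leq\nu u$, and so to $z_p\leq\nu u$.
\item The element $[z_p,v]$ vanishes exactly when $b_p+1\leq v$ or $[b_{p-1},v]$ vanishes. These conditions say $v(p+k)>k$ and $v(p+k-1)>k$. So it survives exactly when $v(p+k)\leq k$. This is equivalent to $v\leq\nu b_p$, and so to $v\leq\nu z_p$.
\item Let $z_p<z_q+c$. The element $[z_p,z_q+c]$ survives exactly when $[z_p,b_q+c]$ and $[b_{p-1},z_q+c]$ both do. By (2) and (3), each of these conditions says $b_q+c\leq b_{p-b}$. This holds if $z_q+c\leq\nu z_p$. Conversely, assume it holds. Then $b_q+c$ lies between $b_{p-1}$ and $b_{p-b}$, which both vanish at $p-b-1$ and $p-b$. So $b_q+c$ is one of $b_{p-1},\dots,b_{p-b}$, and $z_q+c\leq\nu z_p$.
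\end{enumerate}

By \eqref{eq:nu}, the element $[u,\nu u]$ has degree $k+t-1-k(k+s)/n$ for every profile $u$. In loop type, $[z_p,\nu z_p]$ has the same degree $bk/n$. Hence $h(A)=k+t-k(k+s)/n$, which in each type is the value of $h$ in \eqref{eq:table}.

It remains to check that $\Lambda$, and hence $A$, is connected. In Fermat type, the quiver of $\Lambda$ is the mutable part of a Grassmannian seed, which is connected. In the other two types, the boundary arrows survive by \eqref{eq:basis}. Moreover, if $u$ is a profile of $I$ and $p\notin I$, then $u\leq b_p+u(p)\leq\nu u$. So every vertex is joined to the boundary by a nonzero element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:necessity}. Part (3) follows from (1) and Corollary~\ref{cor:muh}.

For (2), the collection exists by Theorem~\ref{thm:collections}. Proposition~\ref{prop:construction} gives a planar $2$-representation finite algebra $A$ with the same $\mu$ and $h$ as $f$. By (1), $D^b(A)\simeq\FS(f')$ for some $f'$ with these invariants. By Corollary~\ref{cor:muh}, $\FS(f')\simeq\FS(f)$.
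\end{proof}

\section{Example}\label{sec:example}

Take $f=y(x^6+y^4)$. Then $n=10$, $k=5$ and $d=5$, so Condition~\ref{cond} holds. We need a maximal $(5,10)$-noncrossing collection invariant under adding $6$, or equivalently under adding $2$. The method of \cite{PTZ18} produces the set $\{1,3,5,7,9\}$ together with the five even translates of each of
\[
\{1,2,3,4,5\},\quad\{2,3,4,5,6\},\quad\{1,2,3,5,7\},\quad\{2,3,4,5,7\},\quad\{2,3,5,7,9\}.
\]
The QP of chain type is self-injective, with $\mu=26$ and $h=3$. Its Nakayama permutation is a rotation of order $5$ fixing $\{1,3,5,7,9\}$, and each cut gives an algebra of Calabi--Yau dimension $4/3$.

These algebras are not derived equivalent to any algebra of Fermat type. Indeed, $(a-1)(b-1)=26$ forces $\min(a,b)\leq3$, and then $ab/n<3$.

In the other direction, $y(x^3+y^2)$ is the singularity $E_7$. It has $k=2$ and $d=5$, so it does not occur.

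\section{Algebraic consequences}\label{sec:consequences}

The generalised cluster category of a self-injective QP with a cut depends only on the derived equivalence class of $A$; see \cite{Ami09} and \cite[\S2]{HI11}. So Theorem~\ref{thm:main} gives the following.

\begin{cor}
Let a self-injective planar QP have an acyclic cut, and let its Jacobian algebra be connected and not simple. Then its cluster category is determined by $\mu$ and $h$. It is equivalent to the cluster category of one of the QPs of Section~\ref{sec:construction}.
\end{cor}

For $f=x^a+y^b$ we have $\FS(f)\simeq D^b(\C A_{a-1}\otimes\C A_{b-1})$ by \cite{FU11}. The congruence of \cite{PTZ18} therefore has a meaning that does not refer to noncrossing collections.

\begin{cor}
Let $a,b\geq2$ and $a+b\geq5$. The algebra $\C A_{a-1}\otimes\C A_{b-1}$ is derived equivalent to a planar $2$-representation finite algebra if and only if $a$ is congruent to $0$, $1$ or $-1$ modulo $(a+b)/\on{GCD}(a,b)$.
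\end{cor}

\begin{proof}
By \eqref{eq:numerics}, the second form of Condition~\ref{cond} depends only on $\mu$ and $h$. Now combine Theorem~\ref{thm:main} with Corollary~\ref{cor:muh}.
\end{proof}

Finally, the families of \cite{HI11} and \cite{Pas20} miss infinitely many classes.

\begin{cor}\label{cor:new}
There are infinitely many derived equivalence classes of planar $2$-representation finite algebras that contain no algebra coming from a polygon, a triangle, a square or a symmetric $(k,n)$-Postnikov diagram.
\end{cor}

\begin{proof}
For $m\geq1$, take $f=xy(x^{10m}+y^{15m})$. Then $\theta=2/5$, $d=5$ and $h=6m+1$, so Condition~\ref{cond} holds. Triangles and squares have Nakayama permutations of order $3$ and $2$, and polygons have $h<2$. Symmetric Postnikov diagrams give the Fermat type. A Fermat polynomial with $\theta\in\{2/5,3/5\}$ has $h=6g/5$ for some integer $g$, and this is never equal to $6m+1$.
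\end{proof}

\begin{thebibliography}{CGHW25}

\bibitem[Ami09]{Ami09} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[AB68]{AB68} M.~F.~Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. 88 (1968).

\bibitem[BKM16]{BKM16} K.~Baur, A.~King and B.~R.~Marsh, \emph{Dimer models and cluster categories of Grassmannians}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem[Bon89]{Bon89} A.~I.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).

\bibitem[Cas26]{Cas26} R.~Casals, \emph{Monodromy of plane curve singularities and quiver mutation}, arXiv:2608.12484.

\bibitem[CGHW25]{CGHW25} V.~Chen, P.~Galloway, J.~Hughes and L.~Wei, \emph{Exact Lagrangian fillings of twist-spun torus links}, arXiv:2509.19095.

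\bibitem[FM12]{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FU10]{FU10} M.~Futaki and K.~Ueda, \emph{Exact Lefschetz fibrations associated with dimer models}, Math. Res. Lett. 17 (2010).

\bibitem[FU11]{FU11} M.~Futaki and K.~Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. 17 (2011).

\bibitem[Gan23]{Gan23} S.~Ganatra, \emph{Cyclic homology, $S^1$-equivariant Floer cohomology and Calabi--Yau structures}, Geom. Topol. 27 (2023).

\bibitem[GPS24]{GPS24} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

\bibitem[GK13]{GK13} A.~B.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[HS20]{HS20} M.~Habermann and J.~Smith, \emph{Homological Berglund--H\"ubsch mirror symmetry for curve singularities}, J. Symplectic Geom. 18 (2020).

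\bibitem[HI11]{HI11} M.~Herschend and O.~Iyama, \emph{Selfinjective quivers with potential and 2-representation-finite algebras}, Compos. Math. 147 (2011).

\bibitem[HKM07]{HKM07} K.~Honda, W.~H.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).

\bibitem[Iya11]{Iya11} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011).

\bibitem[IO13]{IO13} O.~Iyama and S.~Oppermann, \emph{Stable categories of higher preprojective algebras}, Adv. Math. 244 (2013).

\bibitem[JKS16]{JKS16} B.~T.~Jensen, A.~King and X.~Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem[MS86]{MS86} W.~H.~Meeks and P.~Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986).

\bibitem[OPS15]{OPS15} S.~Oh, A.~Postnikov and D.~E.~Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015).

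\bibitem[Orl72]{Orl72} P.~Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. 291, Springer, 1972.

\bibitem[Pas20]{Pas20} A.~Pasquali, \emph{Self-injective Jacobian algebras from Postnikov diagrams}, Algebr. Represent. Theory 23 (2020).

\bibitem[PTZ18]{PTZ18} A.~Pasquali, E.~Th\"ornblad and J.~Zimmermann, \emph{Existence of symmetric maximal noncrossing collections of $k$-element sets}, arXiv:1808.03556.

\bibitem[Rud01]{Rud01} L.~Rudolph, \emph{Hopf plumbing, arborescent Seifert surfaces, baskets, espaliers, and homogeneous braids}, Topology Appl. 116 (2001).

\bibitem[Sei08]{Sei08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sei12]{Sei12} P.~Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. I}, J. Symplectic Geom. 10 (2012).

\end{thebibliography}

\end{document}
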